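\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\def\End{\mathop{\rm End}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Multiplicity algebras and a local characterization\\ of the rank 2 Hitchin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiplicity algebra of a very stable rank 2 bundle on a curve of genus $g$ is defined by $3g-3$ quadrics, the Hamiltonians of the Hitchin system on one cotangent space. We characterize these algebras by Poisson commutativity. Take $n\ge 5$ commuting quadratic Hamiltonians on the cotangent bundle of a ball in $\C^n$, with no common zero off the zero section, and whose critical locus is irreducible with ordinary singularities. We prove that they form the rank 2 Hitchin system of a compact curve, so that $n=3g-3$. Neither algebraicity nor completeness is assumed. We also show that for $g\ge 3$ the algebra of a general bundle extends to exactly two germs of integrable systems: the Hitchin system and the one with constant coefficients.
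\end{abstract}

\section{Introduction}

Hitchin's integrable system \cite{Hit1} is built from global objects, a compact curve and the bundles on it, but over a small open set in the moduli space it is quite elementary. In rank 2 it consists of $3g-3$ quadratic forms in the momenta which Poisson commute. On the cotangent space at a very stable bundle these forms are the relations of a finite-dimensional algebra, the {\it multiplicity algebra} of \cite{Ha}, which grew out of the work of Hausel and Hitchin on mirror symmetry \cite{HH}.

In \cite{Hit3} Hitchin computed such algebras in genus 2 and for a family of bundles in genus 3, and used the discriminant of the quadrics to show that they have moduli. Two general questions lie behind those examples. Which systems of quadrics are multiplicity algebras? And how much of the integrable system does one algebra remember?

We answer the first by a converse to Hitchin's construction (Theorem \ref{main}). Start with any $n\ge 5$ commuting quadratic Hamiltonians in $n$ degrees of freedom, defined over a ball and without base points. Suppose that in each projectivized cotangent space their critical locus is irreducible of codimension two, with singularities like those of a general projection of a manifold. Then $n=3g-3$ and the system is the rank 2 Hitchin system of a curve of genus $g$. The hypothesis involves only first derivatives of the Hamiltonians. The curve, the bundles and the Prym varieties all belong to the conclusion. The situation resembles Shiota's theorem \cite{Sh}, where a differential equation picks out the Jacobians.

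The answer to the second question, for a general bundle in genus $g\ge 3$, is that the algebra remembers everything (Theorem \ref{rigid}). Commuting Hamiltonians which agree with Hitchin's on a single cotangent space either have constant coefficients in suitable coordinates, or are Hitchin's. Here nothing is assumed about the critical locus.

The local theory of quadratic integrals has dealt mostly with St\"ackel systems, where the forms are simultaneously diagonal, and with their degenerations; see \cite{AM}, \cite{BKM} for recent results. The systems here are far from diagonal. Hurtubise and Markman \cite{HM} reconstruct spectral data from an integrable system, but begin with a fibration by Prym varieties. We borrow the description of the critical points of the Hitchin map from \cite{Hit2}, and the idea of finding the curve as the dual of the critical values from the Torelli theorems of \cite{KP}, \cite{HR}, \cite{BGM}.

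Our starting point, in Section \ref{crit}, is that commutativity gives a self-dual free resolution supported on the critical locus, and hence a formula for its canonical class. By adjunction theory the locus is then a scroll unless a certain line bundle is ample. Section \ref{scroll} shows that a scroll forces the Hitchin system, and Section \ref{rig} deduces the rigidity theorem. In Section \ref{ample} we use the discriminant to rule out the ample case, and Section \ref{cont} completes the characterization.

\section{Quadratic integrable systems}

Let $X$ be a connected complex manifold of dimension $n$, $B$ a vector space of dimension $n$ and $W=B^*$. A {\it quadratic integrable system} is a holomorphic map $h:T^*X\rightarrow B$, homogeneous quadratic on each fibre, whose components $h_\lambda$, $\lambda\in W$, Poisson commute. An isomorphism of systems is given by a biholomorphism of the manifolds $X$ and a linear isomorphism of the spaces $B$. The {\it Hitchin system} of a curve $C$ is the example
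$$\tr\Phi^2:H^0(C,\End_0E\otimes K)\rightarrow H^0(C,K^2)$$
where $X=\NN$ is the moduli space of stable rank 2 bundles $E$ with a fixed determinant, of either parity.

Call $x\in X$ {\it very stable} if $h$ has no zero on $V=T^*_xX$ other than the origin. Then $h:V\rightarrow B$ is finite, and the multiplicity algebra $\C[V]/(h_\lambda)$ has dimension $2^n$. An isomorphism of two such algebras induces one of the associated graded algebras, so it is a linear equivalence of the systems of quadrics.

The {\it critical locus} $Z_x\subset\PP(V)$ is the subscheme defined by the maximal minors of $dh$, the full derivative on $T^*X$. We say that $Z_x$ is
\begin{itemize}
\item {\it admissible} if it is irreducible of codimension two, and nonsingular outside a subset of codimension two in $Z_x$;
\item {\it ordinary} if in addition its normalization $\tilde Z_x$ is nonsingular and the map $\nu:\tilde Z_x\rightarrow\PP(V)$ is an immersion outside codimension three.
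\end{itemize}
A general projection of a projective manifold of dimension $n-3$ to $\PP^{n-1}$ has these properties.

\begin{thm}\label{main}
Let $h$ be a quadratic integrable system of dimension $n\ge 5$, with every point of $X$ very stable. Suppose that $Z_x$ is ordinary for all $x$ in some non-empty open set. Then $n=3g-3$, and there is a smooth projective curve $C$ of genus $g$ such that near each point of $X$ the system is isomorphic to the Hitchin system of $C$ near a very stable bundle.

Conversely, for every curve of genus $g\ge 3$ the Hitchin system over the very stable locus satisfies these hypotheses.
\end{thm}

\begin{thm}\label{rigid}
Let $C$ be any curve of genus $g\ge 3$ and $E\in\NN$ a general bundle. Suppose that the multiplicity algebra of a quadratic integrable system at a point $o$ is isomorphic to that of $E$. Then near $o$ the system either has constant coefficients in suitable coordinates on $X$, or is isomorphic to the Hitchin system of $C$ near $E$.
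\end{thm}

\begin{remark}
Theorem \ref{rigid} fails in genus 2. In odd degree the relations are $\xi_i^2=0$ \cite{Hit3}, and this algebra is shared by the St\"ackel systems, which depend on arbitrary functions. St\"ackel systems also show that Theorem \ref{main} needs some hypothesis on $Z_x$.
\end{remark}

From now on $n\ge 5$ and all points are very stable. We often write line bundles additively, and $H$ is the hyperplane bundle of $\PP(V)$. The rank and kernel of $\lambda\in W$ at $x$ are those of the quadratic form $h_\lambda$ on $V$.

\section{The critical locus}\label{crit}

\subsection{A resolution}

Fix $x$ and local coordinates on $X$. At $p\in V$ the derivative of $h$ has a vertical part $J(p):V\rightarrow B$, linear in $p$, and a horizontal part $Q(p):V^*\rightarrow B$, quadratic in $p$. Note that $J(p)^t\lambda=0$ means $p\in\ker\lambda$. Commutativity is the equation $JQ^t=QJ^t$, and in particular
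\begin{equation}\label{ker}
p\in\ker\lambda\quad\Longrightarrow\quad Q(p)^t\lambda\in\ker J(p).
\end{equation}
With $S=\C[V]$, and $M$ the cokernel of $dh$, the same equation gives a complex
\begin{equation}\label{res}
0\rightarrow W\otimes S(-3)\xrightarrow{(-Q^t,J^t)} V\otimes S(-1)\oplus V^*\otimes S(-2)\xrightarrow{(J,Q)} B\otimes S\rightarrow M\rightarrow 0 .
\end{equation}
It is the restriction to $V$ of the complex $W\otimes\OO\rightarrow T\rightarrow B\otimes\OO$ on $T^*X$ formed by the Hamiltonian vector fields and $dh$. Let $\FF$ be the cokernel of $dh$ as a sheaf on $\PP(T^*X)$, and $\ZZ$ the critical locus there. Nonsingular points of an admissible $Z=Z_x$ will be called {\it simple}. They form $Z^\circ$, and as $x$ varies they form $\ZZ^\circ$.

\begin{prp}\label{basic}
Suppose that $Z=Z_x$ is admissible.
\begin{enumerate}
\item The complex (\ref{res}) is exact, $M$ is Cohen--Macaulay, and its Hilbert polynomial is $n$ times that of a quadric of dimension $n-3$. The degree of $Z$ is $2n$.
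\item On $Z^\circ$ the sheaf $\FF$ is a line bundle $L$, and
\begin{equation}\label{can}
K_{Z^\circ}=2L-(n-3)H.
\end{equation}
\item A general $\PP^3$ meets $Z$ in a smooth connected curve $Y\subset Z^\circ$ which is not planar. If $g$ is its genus then $\deg L|_Y=n+g-1$ and $H^0(Y,L)=B$.
\item The nearby $Z_{x'}$ are admissible and $\ZZ^\circ$ is smooth over $X$.
\end{enumerate}
\end{prp}

\begin{proof}
The maximal minors of both matrices vanish in codimension two, so the complex is exact by the Buchsbaum--Eisenbud criterion \cite{BE}. Hence $M$ is Cohen--Macaulay with Hilbert series $n(1+t)/(1-t)^{n-2}$. Where $dh$ has corank two or more its maximal minors vanish to second order. So at a simple point the corank is one and $\FF$ is a line bundle on $Z$, which therefore has degree $2n$. The complex is self-dual, so ${\rm Ext}^2(M,S(-3))\cong M$. Thus the normal bundle of $Z^\circ$ has determinant $2L+3H$, which is (\ref{can}).

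By Bertini $Y$ is smooth and connected, and $K_Y=2L-H$ gives the degree of $L$. The resolution restricts to $\PP^3$, where $\OO(-1),\OO(-2),\OO(-3)$ have no cohomology, so $H^0(Y,L)=B$. A linear form $\xi$ on $\PP^3$ vanishing on $Y$ would annihilate the restricted module. Then $\xi B$ would account for all $n$ linear relations, and $h(p)=J(p)p/2$ would vanish on the plane $\xi=0$. This contradicts very stability.

The complex on $T^*X$ is exact near this fibre for the same reason, so $\ZZ$ has pure codimension two. It is therefore smooth over $X$ at the simple points of $Z$. The nearby $Z_{x'}$ then meet $\PP^3$ in connected curves of nonsingular points, and so are admissible.
\end{proof}

\subsection{The Legendre map}

The surjection $B\otimes\OO\rightarrow L$ defines a map $\lambda:\ZZ^\circ\rightarrow\PP(W)$, which assigns to a point the Hamiltonian that is critical there. By Euler's identity $f=([h],\lambda)$ takes values in the flag manifold
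$$\{\lambda(a)=0\}\subset\PP(B)\times\PP(W).$$
This has the contact form $\lambda(da)$, and its Legendrian submanifolds have dimension $n-2$. The two hyperplane bundles pull back to $2H$ and $L$. By an {\it orbit} we mean a local orbit of the Hamiltonian flows.

\begin{prp}\label{leg}
Let $\ZZ_1$ be a nonsingular local branch of $\ZZ$. Suppose that locally $\FF=L\oplus\FF'$, where $L$ is a line bundle on $\ZZ_1$ and the support of $\FF'$ meets $\ZZ_1$ in codimension at least two. Then $f$ maps $\ZZ_1$ into a germ $I$ of a Legendrian submanifold.

At a simple point $f:\ZZ^\circ\rightarrow I$ is a submersion whose fibres are the orbits, and the kernel of the Hessian of $h_\lambda$ is the kernel of $d\lambda$ on $T\ZZ^\circ$.
\end{prp}

\begin{proof}
We work in $T^*X$, with $f=(h,\lambda)$, and projectivize at the end. Let $u_1,u_2$ be equations for $\ZZ_1$. Locally the resolution $W\otimes\OO\rightarrow T\rightarrow B\otimes\OO$ is the direct sum of the Koszul complex of $u_1,u_2$ and a resolution of $\FF'$. The first summand provides vector fields $U_1,U_2$ with $dh(U_i)=u_ie$, where $\lambda(e)=1$. So at a point of $\ZZ_1$
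\begin{equation}\label{hess}
{\rm Hess}\,h_\lambda(U_i,\cdot)=du_i,\qquad {\rm Hess}\,h_\lambda(\tau,\cdot)=-\dot\lambda\circ dh\quad (\tau\in T\ZZ_1),
\end{equation}
the second formula being the derivative of $\lambda\circ dh=0$ along $\tau$. At a simple point this gives the kernel of the Hessian.

Restrict the resolution to $\ZZ_1$. The Koszul differentials vanish and the other summand stays exact. So the quotient of $T|_{\ZZ_1}$ by the Hamiltonian vector fields is $\langle U_1,U_2\rangle\oplus{\mathcal J}$, where $dh$ embeds ${\mathcal J}$ in $\lambda^\perp\subset B\otimes\OO$ with cokernel supported in codimension two. Its double dual is $\langle U_1,U_2\rangle\oplus\lambda^\perp$. This surjects onto the normal bundle of $\ZZ_1$, with kernel a vector bundle $\hat\TT$ of rank $n-1$. At the simple points $\hat\TT$ is the quotient of $T\ZZ_1$ by the tangents to the orbits, so $df$ extends to $\hat\TT$ by Hartogs' theorem. It is injective on every fibre. For a vector in the kernel is killed by $dh$, hence is a combination of $U_1,U_2$ tangent to $\ZZ_1$, and is also killed by $d\lambda$, hence is zero by (\ref{hess}).

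Choose coordinates on the target so that $df_1,\dots,df_{n-1}$ are independent on $\hat\TT$. Then $(f_1,\dots,f_{n-1})$ is a submersion outside codimension two, and each other component satisfies $df_j\wedge df_1\wedge\dots\wedge df_{n-1}=0$. Malgrange's factorization theorem \cite[2.1.1]{Ma} says that under these two conditions $f_j$ is a holomorphic function of $f_1,\dots,f_{n-1}$. The graph of these functions is $I$, and it is Legendrian because $\lambda\circ dh=0$.
\end{proof}

Write $\TT=f^*TI$. On $\ZZ^\circ$ the tangent bundle along the orbits is $(W/L^{-1})\otimes H^{-1}$, so (\ref{can}) gives on $Z^\circ$
\begin{equation}\label{c1}
\det\TT=2(n-2)H-3L .
\end{equation}

Call a simple point {\it immersive} if $J$ has corank one there. The Hamiltonian vector field of $\mu\in W$ projects to $J^t\mu\in T_xX$. So a simple point is immersive if and only if its orbit is immersed in $X$ at that point, or equivalently $f|_Z$ is an immersion there. Since $h$ is finite on the fibres, $f|_Z$ and the projection of each orbit to $X$ are locally finite. Hence a general point of $Z$, and a general point of every orbit, is immersive. In particular:

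\begin{lemma}\label{dom}
A divisor $R\subset\ZZ^\circ$ of non-immersive points is not a union of orbits, so $f:R\rightarrow I$ is generically a submersion. \qed
\end{lemma}

\begin{lemma}\label{scalar}
Let $Z$ be admissible and $\alpha\in\End V^*$. If $Q\alpha J^t=JA$ for some polynomial matrix $A$, then $\alpha$ is a scalar.
\end{lemma}

\begin{proof}
By the exactness of (\ref{res}) in degree three, $\alpha J^t=J^t\beta$ for some $\beta\in\End W$. At an immersive point $\ker J^t$ is spanned by $\lambda$, which is therefore an eigenvector of $\beta$. These $\lambda$ form an irreducible set, and span $W$ by Proposition \ref{basic}(3). So $\beta$ is a scalar, and so is $\alpha$ because $J$ is generically invertible.
\end{proof}

\section{Scrolls}\label{scroll}

\subsection{The Hitchin system}

The next proposition contains the converse half of Theorem \ref{main}.

\begin{prp}\label{hit}
Let $C$ have genus $g\ge 3$ and let $E$ be general. Then $Z_E$ is ordinary. It is swept out by the linear spaces $\PP H^0(\End_0E\otimes K(-c))$, $c\in C$. A general line in a general one of these consists of immersive points, and $\lambda$ is constant on it.
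\end{prp}

\begin{proof}
Very stable bundles are stable and form a non-empty open set \cite{La}, and we consider only these. Fix a line bundle $\Lambda$ and a non-zero $a\in H^0(\Lambda^2)$. The pairs $(E,\phi)$, with $\phi\in H^0(\End_0E\otimes\Lambda)$ nowhere zero and $\tr\phi^2=a$, correspond to line bundles of fixed norm on the spectral curve \cite{BNR}. They depend on at most $h^1(\Lambda^{-1})$ parameters.

If $F=\End_0E\otimes K$ is not globally generated at $c$, then $\End_0E(c)$ has a non-zero section $\phi$. The pairs $(c,[\tr\phi^2])$ form a one-dimensional family, so such $E$ depend on at most $g+1<3g-3$ parameters. For general $E$, therefore, the kernel $P$ of $V\otimes\OO_C\rightarrow F$ is a subbundle of rank $n-3$.

If $\Phi$ has zero divisor $D$ then the image of $dh$ is $H^0(K^2(-D))$ \cite{Hit2}. So as a set $Z$ is the image of the finite map $\nu:\PP(P)\rightarrow\PP(V)$, and $\lambda$ is evaluation at $c$. Now count with $\Lambda=K(-D)$. If $\deg D\ge 2$ then $h^1(\Lambda^{-1})\le n-2$, and $\tr\Phi^2$ lies in a subset of codimension two in $B$, since a general tangent hyperplane to the bicanonical curve has one simple contact. If $D$ is not reduced then $\tr\Phi^2$ has a fourfold zero, which happens in codimension three. So for general $E$ the map $\nu$ is an embedding outside codimension two and an immersion outside codimension three. Its image has degree $\deg F=2n$. As $Z$ has codimension two, (\ref{res}) is exact, so $M$ is Cohen--Macaulay of multiplicity $2n$ and hence torsion free of rank one on $Z_{\rm red}$. Thus $Z$ is reduced wherever $dh$ has corank one, and is ordinary.

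It remains to exclude a divisor of non-immersive points. By Lemma \ref{dom} we may look at an orbit where $\tr\Phi^2$ has one double zero $c$ and the other zeros are simple. Put $\Lambda=K(-c)$, and let $\pi:\Sigma\rightarrow C$ be the smooth spectral curve of $\phi$, with involution $\iota$. Then $E=\pi_*U$, where $U$ moves in a translate of a Prym variety of dimension $n-1$. The point is non-immersive when $\phi:H^1(\Lambda^{-1})\rightarrow H^1(\End_0E)$ has a kernel, that is, when
$$\End E/\pi_*\OO_\Sigma\cong\pi_*U',\qquad U'=U\otimes\iota^*U^{-1}\otimes\pi^*\Lambda,$$
has a section. The norm of $U'$ is $\Lambda^2$, so the effective $U'$ depend on at most $\dim|\Lambda^2|=n-3$ parameters. As $U\mapsto U'$ is finite, this is a condition of codimension two.
\end{proof}

\subsection{Recovering the curve}

One such line is enough to recognize the Hitchin system.

\begin{prp}\label{line}
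Suppose that $Z_o$ is admissible and that $Z_o^\circ$ contains a line on which $\lambda$ is constant. Then near $o$ the system is isomorphic to the Hitchin system of the curve $Y$ near a very stable bundle.
\end{prp}

\begin{proof}
We shrink $X$ around $o$ as needed. Note first that no $\lambda\ne 0$ has rank $\le 2$ on an open subset of $X$. For where the rank is constant the kernel consists of critical points, and $Z_x$, being irreducible of degree $2n$, contains no linear space of codimension two.

\medskip
\noindent 1. {\it The scroll.} Put $N=n-3$. By (\ref{can}) the line has anticanonical degree $N$, so it moves in $Z^\circ$ in a family of dimension at least $2N-3$, and $\lambda$ is constant on each member. Suppose these values of $\lambda$ depend on $d$ parameters, and the lines with a general value sweep out a variety of dimension $m$. Then $d+m\le N$ and $2N-3\le d+2m-2$. Since $\lambda$ is not constant, $m=N-1$ and $d=1$. Equality then holds, and only a linear space of dimension $m$ carries a $(2m-2)$-dimensional family of lines. So $Z$ is the birational image of a bundle $\PP(P)$ over a smooth curve, where $P\subset V\otimes\OO$ has rank $n-3$ and $\lambda$ is constant on the rulings. Each ruling meets $\PP^3$ in one point, since $Y$ contains no line. This identifies the base with $Y$.

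A general line $\ell$ in a general ruling lies in $Z^\circ$, and its normal bundle in $\ZZ^\circ$ is an extension of copies of $\OO(1)$ and $\OO$. So its deformations fill a neighbourhood of $\ell$ in $\ZZ^\circ$, and the same description holds for every $x$.

\medskip
\noindent 2. {\it The curve $\lambda(Y_x)$ does not move.} Since $f(Z)$ is a hypersurface in $I$, the generic rank of $\lambda$ on $\ZZ^\circ$ is one or two. If it is two, take $\ell$ through a point of rank two. Then $\lambda$ maps a neighbourhood of $\ell$ into a germ of a smooth surface, and $f$ maps it submersively to the projectivized conormal bundle of this surface. That is a $\PP^{n-4}$-bundle, and $\ell$ goes into a fibre with degree two. So $\det\TT$ has degree $2(n-3)$ on $\ell$, contradicting (\ref{c1}). The rank is therefore one, and $\Gamma=\lambda(Y_x)$ is independent of $x$.

The degree of $Y_x\rightarrow\Gamma$ is constant. If it exceeded one, a general $\lambda\in\Gamma$ would have two rulings in its kernel, and so have rank $\le 2$ for all nearby $x$. Hence every $Y_x$ is the normalization $C$ of $\Gamma$. Write $\lambda_c$ for the image of $c\in C$. If $p(z)$ parametrizes $Y_x$, differentiating $p(z)\in\ker\lambda(z)$ shows that $p'\in\ker\lambda_c$ wherever $C\rightarrow\PP(W)$ is ramified. As $p'\notin P_c$, the rank would again be $\le 2$ for all $x$. So $C\rightarrow\PP(W)$ is an immersion. The rulings are now the tangent spaces along $Y_x$ to the fibres of $\lambda$, so $P$ and $F=V/P$ are holomorphic bundles on $C\times X$.

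\medskip
\noindent 3. {\it The curve is bicanonical.} Near $Y$ the map $f$ is a submersion to $\PP(B_2)$, where $B_2\subset B\otimes\OO_C$ is the bundle of sections of $L$ vanishing twice at a point. It has rank $n-2$ and determinant $-2L-K$, so on $Y$ we get $\det\TT=2(n-2)H-2L-2K$. Comparison with (\ref{c1}) gives $L=2K$. By Proposition \ref{basic}
$$n=3g-3,\qquad B=H^0(C,K^2),\qquad \det F=H|_Y=2L-K=3K .$$

\medskip
\noindent 4. {\it The bundle.} As $P_c\subset\ker\lambda_c$, there is a quadratic form $q:S^2F\rightarrow K^2$ with $h(p)=q(p,p)$. Its determinant is a section of a trivial bundle on each copy of $C$, so is a function of $x$ alone. Suppose it vanishes at $o$, and let $v\in V$ be its differential there.

The $\lambda_c$ are not all of rank one at $o$, for then $\lambda_c=\xi^2$ and its derivative $2\xi\xi'$ along $C$ would have a common factor, contrary to very stability. So for general $c$ we can write
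$$h_{\lambda_c}=\xi_1\xi_2+(\det q)\,\xi_3^2$$
near $o$, where the linear forms $\xi_i$ depend on $x$ and define $P_c$. On $\ker\lambda_c$ at $o$ we have $Q^t\lambda_c=\xi_3^2v$. If $v=0$ this kernel is a linear space of codimension two in $Z$, which is impossible. If $v\ne 0$ then (\ref{ker}) gives $J(p)v=0$ for $p\in P_c$. The $P_c$ span $V$, so $h(v)=0$, which is also impossible.

Hence $F\otimes K^{-1}$ is a family of $SO(3)$-bundles. We can write $F_x=\End_0E_x\otimes K$, with $q$ the trace form, for a family $E_x$ of fixed determinant. The map $V\rightarrow H^0(F)$ is injective since $h$ has no zeros. On the other hand $H^0(F)\cong H^0(F^*\otimes K^2)\subset V^*\otimes B$ consists of linear relations in $M$, so has dimension at most $n$. Thus $V=H^0(\End_0E_x\otimes K)$ and $E_x$ is very stable.

\medskip
\noindent 5. {\it The isomorphism.} We now have $\varphi:X\rightarrow\NN$ and an isomorphism $\theta:T^*X\rightarrow\varphi^*T^*\NN$ with $h=h'\circ\theta$, where $h'$ is the Hitchin map. Differentiating, $J=J'\theta$ and $Q=Q'd\varphi+J'A$ for some $A$ linear in $p$. There is no syzygy of degree two in (\ref{res}), so $d\varphi$ is invertible and $h,h'$ have the same module $M$. Use $\varphi$ to identify $X$ with an open set in $\NN$. The equation $QJ^t=JQ^t$ shows that $Q'\theta^tJ'^t$ factors through $J'$, so $\theta$ is a scalar function by Lemma \ref{scalar}. Writing $h=\psi h'$, commutativity becomes
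$$h'_\lambda\{\psi,h'_\mu\}=h'_\mu\{\psi,h'_\lambda\}.$$
For independent $\lambda,\mu$ the two quadrics are coprime and the brackets are linear, so the brackets vanish. This says $J'd\psi=0$, so $\psi$ is constant.
\end{proof}

Admissibility and the existence of the line both persist when $h$ is deformed, by the arguments used to vary $x$. Propositions \ref{hit} and \ref{line} therefore give:

\begin{corollary}
Let $h_s$ be a holomorphic one-parameter family of quadratic integrable systems near a general point $E\in\NN$, where $g\ge 3$ and $h_0$ is the Hitchin system. Then for small $s$ the germ of $h_s$ at $E$ is the Hitchin system of a curve of genus $g$. \qed
\end{corollary}

\section{Rigidity}\label{rig}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $J,Q,M,Z$ refer to the Hitchin system at $E$, and let $h_0$ be its value on $V$. Choose coordinates $x$ centred at $o$ so that the given system is
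$$h=h_0(p)+u(x,p)+O(|x|^{m+1}),$$
where $u$ is homogeneous of degree $m\ge 1$ in $x$. The leading term of the commutation relations is
\begin{equation}\label{lin}
(\partial_xu)J^t=J(\partial_xu)^t .
\end{equation}

Take a line $\ell$ as in Proposition \ref{hit}, with its constant $\lambda$. Along $\ell$ the map $J:V\otimes\OO\rightarrow\lambda^\perp\otimes\OO(1)$ is surjective, so its kernel is $\OO(1-n)$. By (\ref{lin}), for each $x$ the vector $\partial_xu_\lambda$ lies in this kernel. It is quadratic in $p$, so is a section of $\OO(3-n)$ and vanishes. These lines cover a dense subset of $Z$ and $M$ is Cohen--Macaulay, so $u(x,\cdot)$ is zero in $M$. Thus
$$u=Q\,\xi(x)+J\,w(x,p),$$
where $\xi\in V^*$ and $w\in V$ have degree $m$ in $x$, and $w$ is linear in $p$.

By (\ref{lin}) and Lemma \ref{scalar} the matrix $\partial_x\xi$ is scalar for every $x$. Hence $\xi=tx$ for a constant $t$, which is zero unless $m=1$. What remains of (\ref{lin}) says that $\partial_xw$ is symmetric. So $w=\partial_xG$, where $G$ is linear in $p$, that is, a vector field on $X$. It vanishes to order $m+1$, and its flow removes the term $Jw=\pm\{h_0,G\}$.

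Start with $m=1$. If $t\ne 0$, the derivative of $h$ along $V$ is now $(J,tQ)$, so $h$ has the same $Z$ and $\lambda$ as the Hitchin system. Proposition \ref{line} applies, and its proof returns the curve $C$ and the bundle $\PP(E)$.

If $t=0$, repeat the argument for $m=2,3,\dots$ to obtain formal coordinates in which $h=h_0$. By Bertini a general $h_\lambda$ is nondegenerate and so defines a holomorphic metric. Its curvature vanishes to infinite order, so it is flat. The formal coordinates are linear functions of holomorphic flat coordinates, and hence converge.
\end{proof}

\section{The ample case}\label{ample}

\subsection{Adjunction}

Now assume the hypotheses of Theorem \ref{main}, and take a general $x$ at which $Z=Z_x$ is ordinary. Near $x$ the normalization $\nu:\tilde\ZZ\rightarrow\ZZ$ is then smooth over $X$, with fibre $\tilde Z$. The bundle $L$ extends to $\tilde\ZZ$, and $\FF=\nu_*L$ because both sheaves are Cohen--Macaulay and they agree outside codimension two. So $\lambda$ and $f$ are morphisms on $\tilde\ZZ$, and Proposition \ref{leg} applies wherever $\nu$ is an immersion.

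For an ample line bundle $H$ on a projective manifold of dimension $N\ge 2$, the bundle $K+NH$ is ample unless the pair is a linear space, a quadric or a scroll over a curve \cite[Theorems 1, 2]{Fu}. On $\tilde Z$ this bundle is $2L$, which has positive degree on $Y$, so the first two cases do not occur. In the third, a general line in a general ruling lies in $Z^\circ$ and has $L$-degree zero, so Proposition \ref{line} applies. The rest of this section proves:

\begin{prp}\label{notample}
The line bundle $L$ on $\tilde Z$ is not ample.
\end{prp}

Suppose that it is. Then $\lambda$ is finite on $\tilde Z$ and on the nearby fibres, so its generic rank on $\ZZ^\circ$ is $n-3$ or $n-2$. By Proposition \ref{leg} the Hessian of $h_\lambda$ at a simple point has rank $2+{\rm rk}\,d\lambda\le n$. Call the point {\it maximal} if equality holds, which means that $I\rightarrow\PP(W)$ is an immersion at its image.

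\begin{lemma}\label{two}
Let $p$ be immersive and let $p'\ne p$ be a point of $\tilde Z$ with the same value of $\lambda$. Then $\ker\lambda$ is spanned by $p$ and $\nu(p')$, we have
$$Q(sp+t\nu(p'))^t\lambda=st\,v\qquad\mbox{with}\quad 0\ne v\in\ker J(p),$$
and $p$ is maximal. In particular $f|_{\tilde Z}$ has degree at most two onto its image.
\end{lemma}

\begin{proof}
On $\PP(\ker\lambda)$ near $p$ the kernels of $J$ form a line bundle, and by (\ref{ker}) $Q^t\lambda$ takes values in it. Its zero at $p$ is isolated because $\lambda$ is finite. So $\PP(\ker\lambda)$ is a line, and the formula follows. There is no third zero, which bounds the degree. On the tangent space to $\PP(V)$ the Hessian has rank $n-2$, with kernel spanned by $\nu(p')$. This kernel pairs non-trivially with any horizontal direction $\xi$ for which $\xi(v)\ne 0$, so the full rank is at least $n$.
\end{proof}

\subsection{The discriminant}

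Near a simple point let $\Pi=(\pi,f):\ZZ^\circ\rightarrow X\times I$, where $\pi$ is the projection to $X$. It is finite, and its image is a hypersurface with a reduced equation $t=0$. Regard the discriminant $\delta=\det h_\lambda$ as a function on $X\times I$, and choose a basis of $V$ with $p=e_1$. At $\Pi(p)$ the first row of the matrix of $h_\lambda$ vanishes. So does the differential of the corner entry: along $X$ because $p$ is critical, and along $I$ because $I$ is Legendrian. Hence $\delta=ut^2$ for a holomorphic function $u$.

Move $x$ by $s\xi$ and take a factor $s$ out of the first row and out of the first column. This shows that $\partial_\xi^2\delta$ is, up to a constant, the determinant of the Hessian of $h_\lambda$ on the $n$-dimensional space $T\PP(V)\oplus\C\xi$. Let $k\in V$ be the vector of maximal minors of $J^t:W/\lambda\rightarrow V^*$, the derivative of $\pi$ along the orbit. At a maximal point the kernel of the Hessian is the tangent space to the orbit, so near such a point we have on $\ZZ^\circ$
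\begin{equation}\label{disc}
2u\,(\partial_\xi t)^2=\partial_\xi^2\delta=\rho\,\langle k,\xi\rangle^2\qquad\mbox{with $\rho$ nowhere zero.}
\end{equation}

\begin{lemma}\label{alt}
One of the following holds.
\begin{enumerate}
\item[(a)] The map $f|_{\tilde Z}$ is an immersion wherever $\nu$ is.
\item[(b)] The map $f|_{\tilde Z}$ has degree two, with covering involution $\sigma$. Outside codimension two every point is maximal, and is either immersive or a fixed point of $\sigma$ at which $k$ has a simple zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $Z^\circ$ contains a divisor of non-immersive points. Since $x$ is general, a general point $p$ of it is a general point of such a divisor $R\subset\ZZ^\circ$, and $R$ is transverse to $Z$. By Lemma \ref{dom}, $\lambda$ has its generic rank near $p$. If that were $n-3$ no point would be maximal, and $\lambda$ would be generically injective on $Z$ by Lemma \ref{two}. It would then map $Z$ near $p$ isomorphically to a manifold of dimension $n-3$, and $p$ would be immersive. So $p$ is maximal.

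The orbit through $p$ is transverse to $R$ and $\Pi|_R$ is an immersion, so $\pi$ has rank $n-2$ on the orbit at $p$. The inverse image in the orbit of a general plane through $x$ is then a smooth curve $\gamma(y)$. Let $\pi\gamma-x$ vanish to order $m\ge 2$. For a general $\xi$ in the plane, $\langle k,\xi\rangle$ vanishes to order $m-1$ along $\gamma$. By (\ref{disc}) the order of $\partial_\xi t$ is at most $m-1$. But $\partial_\xi t$ is a function of $\pi\gamma(y)$, so its order is either zero or at least $m$. Hence it is a unit.

So the image of $\Pi$ is nonsingular, and near $p$ the map $\Pi$ is a cyclic covering of it ramified along $R$. By Lemma \ref{two} it is a double covering. Thus $f|_{\tilde Z}$ has degree two, $\sigma(p)=p$ and $k$ has a simple zero.

If the degree is two then an immersive point is not fixed by $\sigma$, and so is maximal by Lemma \ref{two}. This gives (b).

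Suppose the degree is one, so that there is no divisor of non-immersive points. Take a point at which $\nu$ is an immersion but $f|_{\tilde Z}$ is not. By Proposition \ref{leg}, $f|_{\tilde Z}$ is locally the normalization of a hypersurface in a manifold $I$. The hypersurface is not normal, so it is singular in codimension one. Hence there are immersive points $p\ne p'$ with the same image in $I$. By Lemma \ref{two} $p$ is maximal, and since $k\ne 0$ there, (\ref{disc}) shows that $u$ is a unit. So near $\Pi(p)$ the zero set of $\delta$ is the image of the germ at $p$. It also contains the image of the germ at $p'$. The two germs of $Z$ then have the same image, which contradicts degree one. This gives (a).
\end{proof}

\subsection{Two calculations}

\begin{proof}[Proof of Proposition \ref{notample}]
Let $d=n+g-1$ be the degree of $L$ on $Y$, and recall that $H$ has degree $2n$.

\medskip
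\noindent {\it Case (b).} Every point of $Y$ is maximal. So along $Y$ the bundle $\TT$ is tangent to a hypersurface in $\PP(W)$ with normal bundle $2H+L$, and $\det\TT=(n-1)L-2H$. With (\ref{c1}) this gives
\begin{equation}\label{deg}
(n+2)d=4n(n-1).
\end{equation}
Let $r$ be the number of non-immersive points on $Y$. Let ${\mathcal S}\subset V\otimes\OO_Y$ be the rank 2 subbundle spanned generically by $p$ and $\sigma(p)$. Since $2H$ is pulled back by $f$, the bundle $\sigma^*H$ also has degree $2n$, and so $\deg{\mathcal S}\ge -4n+r$. The generic kernels of $J:V\rightarrow\lambda^\perp\otimes H$ extend to a line subbundle, spanned generically by $k$, of degree $d-2n(n-1)+r$. By Lemma \ref{two} the polarization of $Q^t\lambda$ is a non-zero map to it from
$$L^{-1}\otimes H^{-1}\otimes({\mathcal S}/H^{-1})=L^{-1}\otimes\det{\mathcal S}.$$
Hence $-d-4n+r\le d-2n(n-1)+r$, that is, $d\ge n(n-3)$. With (\ref{deg}) this forces $n\le 5$, and for $n=5$ equation (\ref{deg}) has no integer solution.

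\medskip
\noindent {\it Case (a).} The inverse image in $\tilde Z$ of a general $\PP^4$ is a surface along which $\nu$ and $f$ are immersions. We evaluate Chern classes on it, so $H^2=2n$, $HL=d$ and $L^2\ge 0$. Write $p_1$ for the sum of the squares of the Chern roots.

By (\ref{can}) and Riemann--Roch, $\chi(L+tH)=\int e^{(t+N/2)H}\hat A(\tilde Z)$, where $N=n-3$. The Hilbert polynomial of an $N$-dimensional quadric has the same form, and there $p_1=(N-2)H^2$. So Proposition \ref{basic}(1) gives
$$p_1(\tilde Z)=(n-5)H^2 .$$
Since $\TT$ is Lagrangian in the contact distribution of the flag manifold, in K-theory
$$\TT+\TT^*\otimes\OO(2H+L)=n\,\OO(2H)+n\,\OO(L)-2\,\OO-2\,\OO(2H+L).$$
With (\ref{c1}) this gives
$$p_1(\TT)=c_1(\TT)(2H+L)-2nHL=4(n-2)H^2-10HL-3L^2 .$$
By (a), $T\tilde Z$ is a subbundle of $\TT$ on the surface, and by (\ref{can}) and (\ref{c1}) the quotient is $(n-1)H-L$. Therefore $p_1(\tilde Z)+((n-1)H-L)^2=p_1(\TT)$, which reads
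\begin{equation}\label{pinch}
n(n-1)(n-4)-(n-6)d+2L^2=0 .
\end{equation}
Castelnuovo's bound for a non-planar space curve of degree $2n$ is $g\le (n-1)^2$, so $d\le n(n-1)$. The left hand side of (\ref{pinch}) is then at least $2n(n-1)$ if $n\ge 6$, and is plainly positive if $n=5$. This contradiction completes the proof.
\end{proof}

\section{The remaining points}\label{cont}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{notample} and \ref{line} the system is the Hitchin system of a curve $C$ on some open set, and $g\ge 3$ because $n\ge 5$. Fix the resulting identification $\PP(B)=|K^2|$, and consider only local isomorphisms $\varphi$ with the Hitchin system which respect it. The quadrics $\lambda_c$ determine $\PP(E)$ at a general point, so two such $\varphi$ differ by tensoring with a line bundle of order two. Hence they can be continued along any path in the open set $X'$ where they exist. We must show that $X'=X$.

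By analytic continuation, for all $x$ and $c$ there is a $\PP^{n-4}\subset Z_x$ on which $h_{\lambda_c}$ is critical. No point $p$ lies on infinitely many of these, since $h(p)$ is a non-zero quadratic differential. So if $Z_x$ is admissible, a general one meets the non-simple locus in codimension at least two, and Proposition \ref{line} gives $x\in X'$. Admissibility is a constructible condition on $(J,Q)$, so $X\setminus X'$ lies in a proper analytic subset $X_0$.

Subsets of codimension two cause no difficulty. The very stable locus is affine, because its complement in the projective moduli space is a divisor \cite{PP}, and that space is locally factorial with cyclic Picard group \cite{DN}. On the complement in a ball of an analytic set of codimension two, $\varphi$ is single-valued. It extends by Hartogs' theorem, and its Jacobian remains non-zero.

So take a nonsingular point of $X_0$ at which $X_0$ is a divisor. Since $J$ is generically invertible, there is a covector over this point where some Hamiltonian vector field is transverse to $T^*X|_{X_0}$. In a flow box around it, a branch of the cotangent lift of $\varphi$ intertwines this flow with a Hitchin flow. The latter is complete on the smooth moduli space ${\mathcal M}$ of stable Higgs bundles. So the lift is single-valued and extends to a map from the whole box to ${\mathcal M}$. It is symplectic, hence a local isomorphism.

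For $g\ge 3$ the complement of $T^*\NN$ in ${\mathcal M}$ has codimension at least two \cite{Hit1}, \cite[II.6]{Fa}. So outside a proper analytic subset the points of the box over $X_0$ are mapped to $T^*\NN$. Near them the map preserves cotangent fibres, by continuity, and descends to a local isomorphism extending $\varphi$. Thus $X\setminus X'$ lies locally in an analytic set of codimension two, and the previous paragraph puts our point in $X'$. A second application of that paragraph deals with the rest of $X_0$.
\end{proof}

For the algebras themselves we obtain a solution of the Schottky problem.

\begin{corollary}
An Artinian complete intersection of $n\ge 5$ quadrics is the multiplicity algebra of a very stable rank 2 bundle on a curve if and only if it occurs at some point of a quadratic integrable system, over a connected manifold, whose critical locus is ordinary on a non-empty open set.
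\end{corollary}

\begin{proof}
The very stable points form the complement of the zero set of a resultant, so they are connected and dense. Apply Theorem \ref{main} there.
\end{proof}

\begin{remark}
We have not classified the systems whose critical locus is reducible or more singular, and Theorem \ref{rigid} says nothing about special bundles. The complex (\ref{res}) exists for Hamiltonians of any degree, so it is natural to ask whether it characterizes the Hitchin systems of other groups.
\end{remark}

\end{document}
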